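# Derandomization and Error Reduction for Sublinear-Time Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the role of randomness in ACAs, the cellular automata that accept when all of their cells accept at the same step. Our main result concerns probabilistic ACAs (PACAs) with one-sided error. Those running in time $T = O(n^{1/d})$, for a suitable constant $d$, can be replaced by deterministic ACAs running in time $T^{O(1)}$ if and only if promise-P equals promise-RP. Such a derandomization was previously known only for constant $T$. The proof rests on a machine-independent characterization of deterministic ACAs for all time bounds $n^{o(1)}$. For two-sided error we prove, unconditionally, that reducing the error from $1/3$ to $\varepsilon$ costs time $T^{(1+o(1))\log(1/\varepsilon)}$, and that no reduction below $1/3$ is possible in time $O(T)$. Finally, intersection costs deterministic ACAs time $T^{2\pm o(1)}$, and at least quadratic time, up to $T^{o(1)}$ factors, is needed in both probabilistic models. The last two results answer questions of Modanese.

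## 1 Introduction

A cellular automaton (CA) that runs for $T \ll n$ steps lets each cell see only a small part of its input. It can still test global properties if acceptance requires the agreement of all cells. The resulting model, called ACA, has been studied since the 1980s [7, 15]. Modanese [12] introduced its probabilistic version and asked how far randomness compensates for the restricted view of the cells.

For constant time much is known. Deterministic ACAs accept exactly the finite unions of strictly locally testable languages [15]. One-sided error adds nothing, two-sided error can be reduced to any constant, and the classes are closed under intersection [12, 15].

None of these results has been extended to growing time bounds. There, a polynomial-time derandomization would imply $\mathsf P = \mathsf{RP}$ [12], and the known positive results are space-efficient simulations by Turing machines [13]. Error reduction and closure under intersection are stated as open problems in [11, 12]. This paper treats all of these questions in the general sublinear-time case.

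### 1.1 The Model

**Definition 1 (PACA, DACA [12]).** A *probabilistic ACA* (PACA) has a finite state set $Q$, an input alphabet $\Sigma \subseteq Q$, accepting states $A \subseteq Q$, and two local transition functions $\delta_0, \delta_1$. On input $x \in \Sigma^n$ it has $n$ cells, and cell $i$ starts in state $x_i$. In each step, each cell tosses a fair coin $c$ and applies $\delta_c$ to its own state and those of its two neighbors. A missing neighbor is represented by a boundary symbol.

The automaton *accepts in step $t$* if all cells are then in $A$, and it *accepts* if this happens for some $t$. It has *time complexity* $T$ if every accepting computation on an input of length $n$ accepts before step $T(n)$. A *deterministic ACA* (DACA) is a PACA with $\delta_0 = \delta_1$.

We let computations continue after they accept.

**Definition 2 (Error).** A PACA solves a promise problem $(Y,N)$ *within time $T$* with *two-sided error* $\varepsilon$ if:

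- every $x \in Y$ is accepted before step $T(|x|)$ with probability at least $1-\varepsilon$, and
- every $x \in N$ is accepted, in any step, with probability at most $\varepsilon$.

The error is *one-sided* if the second probability is zero. The default errors are $1/3$ (two-sided) and $1/2$ (one-sided). A language $L$ is identified with $(L, \Sigma^+ \setminus L)$.

In [12], a $T$-time PACA must in addition have time complexity $T$, which constrains every single computation. For DACAs accepting a language, the two notions coincide. Our simulations and lower bounds apply to all automata running within time $T$, and the PACAs in our examples meet the stronger requirement. Only the general upper bounds for PACAs in Theorems 6 and 7 produce automata that meet just the weaker one.

### 1.2 Results

**Derandomization.** Write $\mathsf{prP}$, $\mathsf{prRP}$ and $\mathsf{prBPP}$ for the promise versions of the usual classes.

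**Theorem 3.** *The following are equivalent:*

1. $\mathsf{prP} = \mathsf{prRP}$.
2. *There is $d$ such that, for every $T(n) = O(n^{1/d})$, every promise problem solved by a one-sided error PACA within time $T$ is solved by a DACA within time $O(T^d)$.*
3. *There is $\delta > 0$ such that every promise problem solved by a one-sided error PACA with time complexity $O(n^\delta)$ is in $\mathsf{prP}$.*

The implication from 3 to 1 is the padding argument of [12], adapted to promise problems. The new direction is from 1 to 2, where the deterministic automaton itself runs in sublinear time. For example, if $\mathsf E$ requires circuits of size $2^{\Omega(n)}$, then item 1 holds [8]. In that case polylogarithmic-time DACAs and one-sided error PACAs accept the same languages.

It does not suffice to run the PACA on all seeds of a pseudorandom generator. There can be exponentially more cells than seeds, and each seed may fail at a different place. Instead, we show that the existence of an accepting computation follows from estimates on windows of $O(T\log T)$ cells. The closest earlier arguments are the critical cells of [12] and the secure zones of Fraigniaud, Korman and Peleg [5].

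**Characterization of deterministic time.** The estimates have to be computed by cells that have constant memory, no identifiers and no clock. We show that this is no obstacle. Let $\bar x$ be the bi-infinite word obtained by padding $x$ with the marker $\vdash$ on the left and the marker $\dashv$ on the right.

**Definition 4.** Let $V \subseteq (\Sigma \cup \{\vdash,\dashv\})^*$ and $s \ge 1$. A word $x$ *passes $V$ at scale $s$* if every infix of $\bar x$ of length $s$ is in $V$.

**Theorem 5.** *Let $2 \le T(n) = n^{o(1)}$. A language $L$ is accepted by a DACA with time complexity $T^{O(1)}$ if and only if there is $V \in \mathsf P$ such that every $x \in L$ passes $V$ at some scale $T(|x|)^{O(1)}$ and no $x \notin L$ passes $V$ at any scale.*

This is the counterpart of the constant-time characterization in [15]. The finite union of strictly locally testable languages becomes an infinite union with a polynomial-time description.

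**Error reduction.** With two-sided error the situation differs from that of Turing machines.

**Theorem 6.** *The following hold:*

1. *There is a language $L$ accepted with two-sided error $1/3$ and time complexity $T(n) = (\log n)^{1+o(1)}$ that has the following property. For all constants $\varepsilon < 1/3$ and $\gamma < \log\frac{1-\varepsilon}{\varepsilon}$, no PACA accepts $L$ with two-sided error $\varepsilon$ within time $O(T^\gamma)$.*
2. *Let $0<\varepsilon < 1/3$ and $\log n \le T(n) = o(n)$. Every language accepted with two-sided error $1/3$ within time $T$ is accepted with two-sided error $\varepsilon$ within time $O(T^{\gamma})$, where $\gamma = \log(1/\varepsilon) + \log\log(1/\varepsilon) + O(1)$.*

Since $\log\frac{1-\varepsilon}{\varepsilon} > 1$ for all $\varepsilon < 1/3$, the error reduction in time $O(T)$ asked for in [12, Section 3.1.2] does not exist. The two exponents agree to leading order as $\varepsilon \to 0$.

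The language $L$ is built from the at-most-one-selected problem of [5]. In the LOCAL model, where the nodes vote only once, variants of that problem rule out boosting altogether [4]. A PACA votes at every step, which turns this impossibility into a trade-off with time.

**Intersection.** The last theorem settles the question from [11, 12] of whether the classes with time $O(T)$ are closed under intersection.

**Theorem 7.** *The following hold:*

1. *In each of the three models (deterministic, one-sided error, two-sided error) there are two languages with time complexity $T(n) = (\log n)^{1+o(1)}$ whose intersection is not accepted in that model within time $O(T^\gamma)$ for any $\gamma < 2$.*
2. *For $2 \le T(n) = o(n)$, the intersection of two $T$-time DACA languages is accepted by a DACA with time complexity $O(T^2 \log T)$. If also $T(n) \ge \log n$, then in either PACA model the intersection of two languages accepted within time $T$ is accepted within time $T^{O(1)}$.*

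The lower bounds in Theorems 6 and 7 also hold with $T(n) = n^{1/b+o(1)}$, for every integer $b \ge 2$, provided $\gamma < b$.

### 1.3 Organization

Section 2 fixes notation. Section 3 develops the constructions used in all later proofs. Section 4 proves Theorems 5 and 3, Section 5 proves Theorem 6, and Section 6 proves Theorem 7. Section 7 lists open problems.

## 2 Preliminaries

Logarithms are binary, $[n] = \{0,\dots,n-1\}$, and all intervals consist of integers. We index $\bar x$ so that $x$ occupies $[n]$, and write $\bar x[i,j]$ for the infix on $[i,j]$. A word $u$ has *period* $d \ge 1$ if $u_i = u_{i+d}$ whenever both are defined. We use two known results.

- **Fine and Wilf [3].** A word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.
- **Buhrman and Fortnow [1]** (see also [6, Section 6.1]). If $\mathsf{prP} = \mathsf{prRP}$, then $\mathsf{prP} = \mathsf{prBPP}$.

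The coins of a PACA form a matrix $R$, indexed by steps and cells. The state of cell $i$ in step $t$ depends only on $\bar x[i-t,i+t]$ and on the earlier coins of the cells in $[i-t,i+t]$.

The behavior of an automaton on inputs of bounded length can be prescribed freely at an additive constant cost in time. We therefore assume throughout that $n$ is large.

## 3 Fundamentals

### 3.1 Leaders

To run an algorithm that needs space $S$, we want to choose *leaders* that are at least $S$ cells apart and leave no large gaps. This cannot be done deterministically inside a long periodic stretch of the input. However, every short infix of such a stretch also occurs near its left end, so it can be examined there.

The alternative between markers and periodicity goes back to Krieger [9]. We obtain it by deterministic coin tossing [2], applied level by level as in [10].

Fix a word $y$ of length $n$. For $S = 1,2,4,\dots$ we define sets of leaders $P_S \subseteq [n]$, starting with $P_1 = [n]$. The *label* of $p \in P_S$ is $\bar y[p-14S,p+14S]$. Two leaders in $P_S$ are *adjacent* if their distance is less than $2S$. We obtain $P_{2S}$ in two steps:

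- **(a)** Simultaneously remove every leader that has the same label as an adjacent leader to its left.
- **(b)** Among the remaining leaders, keep a maximal set of pairwise non-adjacent ones. The rule for choosing it is given in Section 3.2.

A cell is *covered* at scale $S$ if it is within distance $10S$ of $P_S$.

**Lemma 8.** *For every $S$ the following hold:*

1. *Distinct leaders in $P_S$ are at distance at least $S$.*
2. *If cell $i$ is not covered, then $[i-4S,i+4S] \subseteq [n]$ and $y[i-4S,i+4S]$ has a period at most $S$.*
3. *Every infix of $\bar y$ of length at most $S$ occurs inside $[p-11S,p+11S]$ for some $p \in P_S$.*

*Proof.* Item 1 is immediate from (b).

We prove item 2 by induction. At scale $1$ every cell is covered. Suppose $i$ is not covered at scale $2S$, and let $j \in [n]$ satisfy $|i-j| \le 8S$. We claim that $W_j = \bar y[j-4S,j+4S]$ has a period at most $2S$.

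If $j$ is not covered at scale $S$, this is the induction hypothesis. Otherwise some $p \in P_S$ is within $10S$ of $j$. Had $p$ survived (a), then $p$ or an adjacent leader would belong to $P_{2S}$. That leader would be within $8S+10S+2S = 20S$ of $i$, which is excluded. Hence $p$ has the same label as $p-d$ for some $0<d<2S$. Thus $\bar y_q = \bar y_{q-d}$ for all $q$ within $14S$ of $p$, and $W_j$ has period $d$. This proves the claim.

The claim rules out $j = 0$, because $\bar y_{-d} \ne \bar y_0$, and likewise $j = n-1$. So $[i-8S,i+8S] \subseteq [n]$.

Let $d,d'$ be the least periods of two consecutive windows $W_j, W_{j+1}$ with centers in this interval. Their overlap has length $8S \ge d+d'$, so it has period $g = \gcd(d,d')$. A word of period $d$ that contains an infix of length at least $d$ with a period $g \mid d$ has period $g$ itself. Hence $d = g = d'$. All these windows therefore share a period at most $2S$, which is then a period of $y[i-8S,i+8S]$.

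For item 3, note that cells $0$ and $n-1$ are covered by item 2. This handles infixes consisting only of markers. Any other infix has a leftmost occurrence, and that occurrence contains some cell $i \in [n]$. If $i$ were not covered, we could shift the occurrence to the left by the period from item 2. So $i$ is covered, and the occurrence lies within $11S$ of a leader. ∎

### 3.2 Running Programs on the Leaders

We now describe a CA that proceeds in *stages* $S = 1,2,4,\dots$, for all $S \le n$. In stage $S$, every leader in $P_S$ executes a given program, and then the leaders compute $P_{2S}$.

**Tapes and sweeps.** Leader $p$ is a finite-state head with a *private tape*. The tape lies over the cells $[p,p+S)$ and holds $O(1)$ bits per cell. A separate *public track* holds $y$, a mark at each current leader, and any data the leaders publish.

A head works in *sweeps*. In one sweep it crosses its tape and returns, which takes the same number $\Theta(S)$ of steps for all heads. During a sweep it can rewrite its tape, toss coins, and access the public track beneath the tape. It can also slide the tape by one cell, by copying it to a second track.

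All leaders slide at the same moments and in the same direction, so their tapes stay disjoint. Every phase of a program is padded with idle sweeps to a length that depends only on $S$, measured by a counter of $O(\log S)$ bits. The heads therefore remain in lockstep.

In $O(S)$ sweeps a leader can read or write the public track within distance $30S$ of its position. It does so by sliding over this range and transferring one symbol per sweep. It stores the range by packing a constant number of consecutive symbols into each tape cell. In one sweep it can simulate a step of a Turing machine using space $O(S)$, or a step of a CA with $O(S)$ cells.

**Borders.** Tapes protrude from the input by $O(S) = O(n)$ positions. We simulate these positions by folding them onto constantly many extra tracks. A cell is accepting if all positions folded onto it are. In the last stage, where $n < 2S$, every leader sees the whole input, and it stops once its program ends.

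**Ballots.** A position without a head is always accepting. A position with a head is non-accepting, except at steps called *ballots*. These steps are fixed by the program and do not depend on the data. At a ballot each head votes yes or no by being accepting or not. There is always at least one leader, so the automaton accepts exactly when some ballot is unanimous.

**Lemma 9.** *The leaders can compute $P_{2S}$ in $O(S\log 2S)$ sweeps. Hence, if the program of stage $S$ takes $O(f(S))$ sweeps for a non-decreasing $f(S) \ge S\log 2S$, then stage $S$ ends after $O(Sf(S))$ steps in total.*

*Proof.* By Lemma 8, a leader has at most one adjacent leader on each side. It can read their labels, so (a) takes $O(S)$ sweeps. Afterwards adjacent leaders have distinct labels.

For (b) we use the reduction of Cole and Vishkin [2]. A leader with an adjacent leader to its left takes as its color the first index at which their labels differ, together with its own symbol at that index. All other leaders take one special color. Adjacent leaders receive distinct colors, and these can be written as binary strings of a common length $O(\log 2S)$. Applying the reduction once more leaves $O(\log 2S)$ possible colors.

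For each color in turn, the leaders of that color join $P_{2S}$ unless an adjacent leader has already joined. Each exchange over the public track takes $O(S)$ sweeps. Finally the other leaders erase their tapes, marks and heads, and the members of $P_{2S}$ double their tapes.

The time bound follows by summing over the stages. ∎

### 3.3 Frames

Our examples use the counter padding of Ibarra, Palis and Kim [7], as do [11, 12]. Fix either $\lambda(m) = 2^m$, or $\lambda(m) = (b-1)m$ for an integer $b \ge 2$.

For $m$ at least a suitable constant, an *$m$-frame* is a word made of $2^{\lambda(m)}$ *blocks* of length $2^m$. It has three tracks:

- The first marks the start of each block.
- The second holds the index of the block as a $\lambda(m)$-bit number.
- The third holds the *data* of the block, which may be empty.

The length $n$ of the frame satisfies $2^m = \Theta(\log n)$ for the first choice of $\lambda$, and $2^m = n^{1/b}$ for the second.

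A CA verifies this format in $2^m m^{O(1)}$ steps. Each block checks by repeated halving that its length is a power of two, and checks the shape of its index and data. It then compares its length and index with those of its right neighbor. The outer blocks check that their indices are $0$ and $2^{\lambda(m)}-1$. The cells of a block are non-accepting until its checks succeed, so only frames can be accepted.

On a frame, all blocks have the same length and can finish at the same step. From then on each block acts as a probabilistic Turing machine, and its first cell votes in ballots at steps that depend only on $m$. After the last ballot these cells remain non-accepting. The resulting time bound holds for every computation.

## 4 The Deterministic and One-Sided Error Cases

### 4.1 Characterization of DACA

**Proposition 10.** *Let $V$ be decidable in time $O(s^c)$ on words of length $s$, for an integer $c \ge 1$. There is a DACA that accepts only words that pass $V$ at some scale. If $x$ passes $V$ at a scale $s$ with $2s^c \le |x|$, then the DACA accepts $x$ in $O(s^{4c})$ steps.*

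*Proof.* We use the leaders for $y = x$. In stage $S$ there is one ballot for every $s$ with $s^c \le S$. Leader $p$ votes yes if all infixes of $\bar x[p-11S,p+11S]$ of length $s$ are in $V$. Each of these $O(S)$ tests takes time and space $O(S)$, so the stage takes $O(S^3)$ sweeps.

By item 3 of Lemma 8, the ballot is unanimous if and only if $x$ passes $V$ at scale $s$. It is first held in a stage $S < 2s^c$, and Lemma 9 gives the time bound. ∎

*Proof of Theorem 5.* Given $V$, apply Proposition 10. Its condition $2s^c \le n$ holds for large $n$ because $s = n^{o(1)}$.

Conversely, given a DACA, let $V$ consist of the words of odd length $2t+1$ whose middle position is a marker or a cell that is accepting after $t$ steps. Then $V \in \mathsf P$. No word passes $V$ at an even scale, and $x$ passes $V$ at scale $2t+1$ if and only if it is accepted in step $t$. ∎

### 4.2 Gluing Accepting Computations

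Suppose every window of the input accepts in step $t$ with noticeable probability. We want to conclude that a single choice of coins satisfies all windows at once. Windows of logarithmically many lightcones suffice, however long the input is.

**Lemma 11 (Gluing).** *Let $X_0,X_1,\dots$ be independent random variables, each uniform on a finite set. Let $E_b$ be an event determined by $X_b$ and $X_{b+1}$. Suppose that any $2k+2$ consecutive events $E_b$ hold simultaneously with probability at least $2^{-k}$. Then any finite number of the events hold simultaneously with positive probability.*

*Proof.* Let $F_b$ be the set of values of $X_b$ that extend to an assignment of $X_0,\dots,X_b$ satisfying $E_0,\dots,E_{b-1}$. Put $\mu_b = \Pr[X_b \in F_b]$. It suffices to show that every $\mu_b$ is positive. Note that
$$X_b \in F_b \text{ and } E_b \quad\Longrightarrow\quad X_{b+1} \in F_{b+1}. \tag{1}$$

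Split the indices into consecutive intervals $J_0,J_1,\dots$ of length $k+1$. We show by induction on $q$ that
$$\Pr[X_b \in F_b \text{ for all } b \in J_q] = \prod_{b \in J_q}\mu_b \ge 2^{-k-1}.$$
For $q = 0$ this follows from (1) and the hypothesis, because $F_0$ contains all values.

Assume the bound for $q$. Since $\mu(1-\mu) \le 1/4$,
$$\Pr[X_b \notin F_b \text{ for all } b \in J_q] = \prod_{b \in J_q}(1-\mu_b) \le \frac{4^{-k-1}}{2^{-k-1}} = 2^{-k-1}.$$
Hence, with probability at least $2^{-k} - 2^{-k-1} = 2^{-k-1}$, all $E_b$ with $b \in J_q \cup J_{q+1}$ hold and $X_b \in F_b$ for some $b \in J_q$. In that case (1) gives $X_b \in F_b$ for all $b \in J_{q+1}$. ∎

### 4.3 The Proof

*Proof of Theorem 3.* We begin with the implication from 1 to 2. Let $C$ solve $(Y,N)$ with one-sided error within time $T$.

**Construction.** Consider the following promise problem. Given a Boolean circuit and a number $2^k$ in unary, accept if the circuit outputs $1$ with probability at least $2^{-k+1}$, and reject if this probability is less than $2^{-k}$. Sampling puts the problem in $\mathsf{prBPP}$. By item 1 and [1], it has a deterministic polynomial-time algorithm $B$.

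Let $u \in {\vdash^*}\,\Sigma^*\,{\dashv^*}$ have length $8^k+t$, where $k \ge 2$ and $0 \le t < 2^k$. The length determines $k$ and $t$. Let $\pi(u)$ be the probability that all cells of $u$ at distance at least $t$ from both ends of $u$ are accepting in step $t$ of $C$. Marker positions impose no condition. This probability depends only on $u$, and it is the acceptance probability of a circuit of size $O(|u|^2)$.

Let $V$ be the set of such words $u$ for which $B$ accepts this circuit with parameter $2^k$. Then
$$\pi(u) \ge 2^{-k+1} \;\Longrightarrow\; u \in V \;\Longrightarrow\; \pi(u) \ge 2^{-k}.$$
Moreover, $V$ is decidable in time $O(|u|^c)$ for an integer $c$ that does not depend on $C$. Let $C'$ be the DACA of Proposition 10 for $V$, and set $d = 12c$.

**Correctness.** Let $x \in Y$ have length $n$, and write $T = T(n)$. There is $t < T$ such that $C$ accepts $x$ in step $t$ with probability at least $1/(2T)$. Let $k$ be least with $2^k \ge 4T$. Every infix $u$ of $\bar x$ of length $s = 8^k+t$ satisfies $\pi(u) \ge 1/(2T) \ge 2^{-k+1}$. So $x$ passes $V$ at scale $s = O(T^3)$. Since $T = O(n^{1/d})$, we have $2s^c \le n$ for large $n$. Thus $C'$ accepts $x$ in $O(T^d)$ steps.

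Conversely, suppose $C'$ accepts $x$. Then $x$ passes $V$ at some scale $s = 8^k+t$. Put $h = 2^k > t$. For $b \ge -1$, define:

- $X_b$ as the coins tossed before step $t$ by the cells in $[2hb,\,2hb+2h)$;
- $E_b$ as the event that all cells in $[2hb+h,\,2hb+3h)$ are accepting in step $t$.

Positions outside the input are ignored. The event $E_b$ is determined by $X_b$ and $X_{b+1}$.

Any $2k+2$ consecutive events concern an interval of $(4k+4)h$ positions. With a margin of $h$ on each side, its length is $(4k+6)2^k \le 8^k \le s$. The interval therefore lies at distance at least $t$ from both ends of some infix $u \in V$. So these events hold simultaneously with probability at least $\pi(u) \ge 2^{-k}$.

By Lemma 11, $C$ accepts $x$ in step $t$ with positive probability. Since its error is one-sided, $x \notin N$.

**The remaining implications.** Item 2 implies item 3 with $\delta = 1/d$, because a Turing machine can simulate $O(n)$ steps of a DACA in polynomial time.

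Assume item 3, and let $M$ be a polynomial-time machine for a problem $(Y,N) \in \mathsf{prRP}$. Use frames with $\lambda(m) = (b-1)m$, where $b > 2/\delta$. Map an instance $z$ to the $m$-frame whose first block holds $z$ and whose other blocks hold no data. Here $m$ is the least admissible value for which $2^m$ bounds both $|z|$ and the running time of $M$ on inputs of that length. This map is computable in polynomial time.

A PACA verifies the frame, runs $M$ for $2^m$ steps in the first block, and holds one ballot on the result. It solves the image of $(Y,N)$ with one-sided error and has time complexity $2^m m^{O(1)} = O(n^\delta)$. Hence this image is in $\mathsf{prP}$, and so is $(Y,N)$. ∎

## 5 The Two-Sided Error Case

### 5.1 The Lower Bound

Consider the $m$-frames in which the data of each block is either empty or a *type* $j \in [2m]$. Let $O_1$ consist of those in which every type in $[m]$ occurs at most once. Define $O_2$ in the same way for the types in $[2m] \setminus [m]$.

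The idea of the fast automaton is that every block holding a type claims one random bit of the accepting step. Two blocks of the same type conflict with probability $1/2$. A small adjustment then balances the error at $1/3$.

**Lemma 12.** *Each of $O_1$ and $O_2$ is accepted with two-sided error $1/3$ by a PACA that runs for $2^m m^{O(1)}$ steps on $m$-frames and accepts no other words.*

*Proof.* By symmetry it suffices to treat $O_1$. Let $m'$ be the power of two with $m \le m' < 2m$. After the frame is verified, the following random choices are made once:

- Each block holding a type $j \in [m]$ draws two bits $\beta,\beta'$.
- The first block also draws a uniform $J \in [m']$, and a bit $g$ that equals $1$ with some probability $q \in [\frac23,\frac23(1+\frac1{4m})]$. This requires $O(\log m)$ coins.

There is one ballot for each triple $(v,\ell,e) \in \{0,1\}^m \times [m'] \times \{0,1\}$. A block holding $j \in [m]$ requires $v_j = \beta$ and, if $\ell = j$, also $e = \beta'$. The first block additionally requires $\ell = J$ and $g = 1$. A block votes yes if its requirements are met. Each ballot involves $O(m)$ bits and takes $m^{O(1)}$ steps.

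If no type in $[m]$ is repeated, the automaton accepts exactly when $g = 1$. This has probability at least $2/3$.

If two blocks hold the same $j \in [m]$, acceptance requires that $g = 1$, that their bits $\beta$ agree, and, in case $J = j$, that their bits $\beta'$ agree. This has probability
$$\frac q2\Bigl(1-\frac1{2m'}\Bigr) \le \frac13\Bigl(1+\frac1{4m}\Bigr)\Bigl(1-\frac1{4m}\Bigr) < \frac13. \qquad ∎$$

We now show that no automaton does much better. If there are few steps, then at a typical accepting step many placements of each type must be acceptable. A second copy of a type is then likely to go unnoticed.

**Lemma 13.** *Let $0<\varepsilon<1/2$ and $2 \le M \le 2m$. Suppose the $m$-frames have $M^2$ blocks, any two of which are more than $2\tau$ cells apart. Consider the $m$-frames that use only types in $[M]$. Let $C$ be a PACA that accepts those without a repeated type before step $\tau$ with probability at least $1-\varepsilon$, and accepts the others with probability at most $\varepsilon$. Then*
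$$\tau \ge \frac1M\left(\frac{1-\varepsilon-1/M}{\varepsilon+1/M}\right)^{M}.$$
*For fixed $\varepsilon$ and $M \to \infty$, this is $\Omega\bigl((\frac{1-\varepsilon}{\varepsilon})^M/M\bigr)$.*

*Proof.* Divide the $M^2$ blocks into sets $Z_0,\dots,Z_{M-1}$ of size $M$. Choose $p_j \in Z_j$ independently and uniformly, and let $X$ be the frame with type $j$ at $p_j$ for each $j$. Next choose $j^* \in [M]$ and $p^* \in Z_{j^*}$ uniformly, and obtain $X^*$ from $X$ by placing $j^*$ at $p^*$. Unless $p^* = p_{j^*}$, the frame $X^*$ has a repeated type. Therefore
$$\Pr[C \text{ accepts } X^*] \le \varepsilon + 1/M. \tag{2}$$

Fix the coins $R$ and a step $t < \tau$. Call $p \in Z_j$ *$t$-good* if all cells within distance $\tau$ of block $p$ are accepting in step $t$ on the frame whose only data is the type $j$ at $p$. These cells cannot see any other of the $M^2$ blocks, and the remaining cells cannot see $p$. This has two consequences:

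- If $X$ is accepted in step $t$, then every $p_j$ is $t$-good.
- If $X$ is accepted in step $t$ and $p^*$ is $t$-good, then $X^*$ is accepted in step $t$.

Let $g_{t,j}$ be the fraction of $t$-good blocks in $Z_j$. Call $t$ *heavy* if $\prod_j g_{t,j} \ge 1/(M\tau)$. These notions depend only on $R$.

By the first consequence and a union bound, for each $R$ the probability that $X$ is accepted in a non-heavy step before $\tau$ is at most $1/M$. So, over the choice of $R$ and $X$, there is a heavy step in which $X$ is accepted with probability at least $1-\varepsilon-1/M$.

Condition on such $R$ and $X$, and let $t$ be the first such step. By the inequality of arithmetic and geometric means, $p^*$ is $t$-good with probability
$$\frac1M\sum_j g_{t,j} \ge \Bigl(\prod_j g_{t,j}\Bigr)^{1/M} \ge (M\tau)^{-1/M}.$$
The second consequence and (2) now give $(1-\varepsilon-1/M)(M\tau)^{-1/M} \le \varepsilon+1/M$, which rearranges to the claim. ∎

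*Proof of Theorem 6, item 1.* Take $L = O_1$ with $\lambda(m) = 2^m$. By Lemma 12 it has time complexity $T(n) = \log n \cdot (\log\log n)^{O(1)}$.

A PACA accepting $L$ within time $O(T^\gamma)$ has the time bound $\tau = 2^{\gamma m}m^{O(1)}$ on $m$-frames. For large $m$ there are $m^2$ blocks with the spacing required in Lemma 13. That lemma with $M = m$ forces $\gamma \ge \log\frac{1-\varepsilon}{\varepsilon}$.

With $\lambda(m) = (b-1)m$ we have $T(n) = n^{1/b+o(1)}$ instead, and the required blocks exist whenever $\gamma < b$. ∎

### 5.2 The Upper Bound

To reduce the error we run several copies and test whether all members of a group accept, possibly in different steps. Restarting the copies in every stage would accumulate errors, because the cells do not know $T(n)$. Storing their coins would take too much space. We therefore run each copy only once and record the steps in which it fails to accept. Where there are no leaders, the run waits.

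Let $C_1,\dots,C_k$ be PACAs and let $\mathcal F$ be a family of subsets of $\{1,\dots,k\}$, each of size at most $a$. Runs of these automata *satisfy $\mathcal F$* (before step $T$) if, for some $F \in \mathcal F$, every $C_c$ with $c \in F$ accepts (before step $T$).

**Proposition 14.** *There are an absolute constant $c_0$ and a PACA $C$ with the following property. On each input of length $n$, the computation of $C$ can be coupled with independent runs of $C_1,\dots,C_k$ so that:*

1. *If $C$ accepts, then the runs satisfy $\mathcal F$.*
2. *Let $\log n \le T \le n/2$. Outside an event of probability at most $n^{-5}$, if the runs satisfy $\mathcal F$ before step $T$, then $C$ accepts in $O(T^{a+c_0})$ steps.*

*Proof.* **Construction.** Each cell first draws one random bit. Let $y$ be the input paired with these bits. We use the leaders for $y$. A covered cell is *owned* by its nearest leader, with ties broken to the left.

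The runs are simulated asynchronously, by the method of Nakamura [14]. Cell $i$ has a *local time* $h(i)$, initially $0$. The public track stores $h(i) \bmod 3$ and, for every run, the states of cell $i$ in steps $h(i)$ and $h(i)-1$.

A cell is *ready* if neither neighbor has a smaller local time. A ready cell can be *advanced*: its next state in each run is computed with a fresh coin, and $h(i)$ is incremented. Advancing any set of ready cells keeps neighboring local times within $1$ of each other, so the states needed are always available.

A leader has owned its own cell in all earlier stages, and so it knows the local time of that cell. From the residues it can compute the local times of all cells in its range.

In stage $S$, each leader keeps sets $N_1,\dots,N_k \subseteq [S]$, initially empty, and does the following.

1. It collects every *deposit* (see step 4) whose first cell it owns. It adds the contents to its own sets and erases the deposit.
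2. It performs $S$ rounds, reading the public track at the start of each. In a round it advances all ready cells that it owns and whose local time is less than $S$. When it advances a cell from time $t$, it adds $t$ to $N_c$ for each run $c$ in which that cell is non-accepting in step $t$.
3. It takes part in one ballot for every $F \in \mathcal F$ and every tuple $(t_c)_{c \in F} \in [S]^F$. It votes yes if $t_c \notin N_c$ for all $c \in F$ and all cells within distance $10S+1$ of it are covered.
4. It writes its sets, as bit vectors with end marks, to the public track on $[p,p+S)$, where $p$ is its position. This is its deposit.

Deposits never overlap. The new ones are disjoint by Lemma 8. An uncollected one is shorter than $S$ and starts more than $10S$ cells from every leader.

Each round and each ballot takes space $O(S)$ and time $S^{O(1)}$, with an absolute exponent. Hence stage $S$ ends after $O(S^{a+c_0})$ steps.

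**Correctness.** The order in which cells advance depends only on $y$, and every advance uses fresh coins. Supplying independent coins for the advances that never occur yields independent runs of $C_1,\dots,C_k$. These runs are also independent of $y$.

If some cell is uncovered in stage $S$, then some uncovered cell is next to a covered one. It is at distance $10S+1$ from a leader, and this leader votes no throughout the stage.

Suppose instead that all cells are covered. Then all deposits are collected in step 1. The cells of least local time are always ready, so after step 2 every cell has local time $S$. The union of the sets $N_c$ over all leaders is therefore exactly the set of $t<S$ such that run $c$ does not accept in step $t$. A ballot is thus unanimous if and only if run $c$ accepts in step $t_c$ for every $c \in F$. This proves item 1.

For item 2, let $S$ be the least power of two with $S \ge T$. Then $\log n \le S \le n$. It remains to bound the probability that some cell is uncovered in stage $S$. By Lemma 8, this requires $8S+1$ consecutive random bits to have a period at most $S$. A union bound over the position and the period gives at most
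$$nS\,2^{-7S} \le 2^{-5S} \le n^{-5}. \qquad ∎$$

The automaton $C$ stops after its last stage, so it has a polynomial time complexity in the sense of Definition 1. If the $C_c$ have time complexity $T$, then the first acceptance of $C$ comes later than the bound in item 2 with probability at most $n^{-5}$.

*Proof of Theorem 6, item 2.* Put
$$a = \Bigl\lceil \log\frac{2\ln(2/\varepsilon)}{\varepsilon}\Bigr\rceil, \qquad r = \bigl\lceil (3/2)^a\ln(2/\varepsilon)\bigr\rceil .$$
Apply Proposition 14 to $r$ disjoint groups of $a$ copies of the given PACA, with the groups as the members of $\mathcal F$.

A word outside the language is accepted with probability at most
$$r\,3^{-a} \le 2^{1-a}\ln(2/\varepsilon) \le \varepsilon.$$
A word in the language fails to be accepted in $O(T^{a+c_0})$ steps with probability at most
$$(1-(2/3)^a)^r + n^{-5} \le \varepsilon/2 + n^{-5},$$
which is at most $\varepsilon$ for large $n$. ∎

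## 6 Intersection

*Proof of Theorem 7.* We treat the bounds in turn.

**Lower bound for two-sided error.** The languages $O_1$ and $O_2$ have time complexity $2^m m^{O(1)}$ on $m$-frames. Lemma 13 with $M = 2m$ and $\varepsilon = 1/3$ shows that their intersection needs time $\Omega(4^m/m)$, as long as the time bound is $o(n/m^2)$. This excludes time $O(T^\gamma)$ for every $\gamma < 2$.

**Lower bound for the other two models.** Consider the $m$-frames in which the data of each block is empty or a pair $(z_1,z_2) \in [2^m]^2$. For $c \in \{1,2\}$, let $L_c$ consist of those in which all pairs have the same component $z_c$. A DACA accepts $L_c$ in $2^m m^{O(1)}$ steps by holding one ballot for each possible value of this component.

Suppose a one-sided error PACA accepts $L_1 \cap L_2$ within time $O(T^\gamma)$ for some $\gamma<2$. For large $m$, its time bound $\tau$ on $m$-frames is less than $4^m/2$, and the first and last blocks are more than $2\tau$ cells apart.

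Let $X_{z,z'}$ be the frame with the pair $z$ in its first block, the pair $z'$ in its last block, and no other data. By averaging, there are coins $R$ for which at least half of the $4^m$ frames $X_{z,z}$ are accepted before step $\tau$. Two of them, $X_{z,z}$ and $X_{z',z'}$ with $z \ne z'$, are accepted in the same step $t$.

No cell sees both outer blocks by step $t$. So $X_{z,z'}$ is also accepted in step $t$ under $R$, although it is not in $L_1 \cap L_2$. This is a contradiction. The argument includes DACAs as a special case.

**Upper bound for DACAs.** Let $C_1,C_2$ be DACAs, and use the leaders for $y = x$. In stage $S$, leader $p$ reads $\bar x[p-12S,p+12S]$ and simulates both automata on it. For $c \in \{1,2\}$ and each $t < S/2$, it stores a bit $b_c(t)$. This bit tells whether all cells within distance $11S$ of $p$ are accepting in step $t$ of $C_c$. The simulation takes $O(S)$ sweeps.

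By item 3 of Lemma 8, applied to infixes of length $2t+1$, the automaton $C_c$ accepts in step $t$ if and only if $b_c(t) = 1$ at every leader.

For each $t_1$, the head then keeps $b_1(t_1)$ in its state and makes one sweep across the bits $b_2(t_2)$. It holds a ballot at each of them and votes $b_1(t_1) \wedge b_2(t_2)$. This takes another $O(S)$ sweeps.

The automaton accepts only words in both languages, and it accepts each such word in a stage $S = O(T)$. By Lemma 9 its time complexity is $O(T^2\log T)$.

**Upper bound for PACAs.** We apply Proposition 14 to disjoint groups of copies of the two automata.

For one-sided error, take three groups, each with one copy of either automaton. The error remains one-sided. A word in the intersection is accepted in time with probability at least $1-(3/4)^3-n^{-5} > 1/2$.

For two-sided error, take $r = \lceil 2(9/4)^8\rceil$ groups, each with eight copies of either automaton. A word in the intersection fails to be accepted in time with probability at most $e^{-2}+n^{-5} < 1/3$. Any other word is accepted with probability at most $r\,3^{-8} \le 3(3/4)^8 < 1/3$. ∎

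## 7 Further Directions

**Worst-case time.** The automaton of Proposition 14 is late with a small probability, namely when a periodic stretch of the input also receives periodic random bits. We do not know whether the upper bounds for PACAs in Theorems 6 and 7 can be made to hold for every computation.

**Languages and promise problems.** Restricted to languages, item 2 of Theorem 3 follows from $\mathsf{prP} = \mathsf{prRP}$ and, by [12], implies $\mathsf P = \mathsf{RP}$. It is open whether $\mathsf P = \mathsf{RP}$ already suffices. Our proof tests windows whose acceptance probabilities need not have any gap.

**Two-sided error.** Theorem 5 and the proof of Theorem 3 describe deterministic and one-sided error automata by tests on single windows, with one value of $s$ as the only global choice. The automaton of Lemma 12 instead correlates its decisions across many steps. A comparable machine-independent description of two-sided error PACAs remains to be found.
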